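\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\ad{\mathrm{ad}}
\newcommand\A{\mathrm{A}}
\newcommand\Sy{\mathrm{S}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\Ga{\varGamma}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Automorphisms fixing few vertices]
{Vertex-transitive graphs with an automorphism fixing few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An automorphism of prime order of a graph is quasi-semiregular when it fixes exactly one vertex. Symmetric graphs with such an automorphism are known to be very restricted if the valency is four or a prime. We consider all vertex-transitive graphs, and allow any number of fixed vertices.

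Let $\Ga$ be a connected $G$-vertex-transitive graph of order $n$ and valency $d$, and let an element of $G$ of prime order $p$ fix exactly $m\geq 1$ vertices. We prove that $G$ has a nilpotent normal subgroup of index at most $(m|G_v|)^{cp}$, where $c$ is an absolute constant, and that $\Ga$ has polynomial growth of degree at most $(dm|G_v|)^{c(p)}$. Thus, if $d$ and $|G_v|$ are bounded and the diameter is logarithmic, then $m$ is at least a fixed power of $\log n$, and we give examples with $m\leq\log n$. The proof rests on a polynomial form of the theorems of Thompson and Higman: a finite group admitting an automorphism of prime order $p$ with $m$ fixed points has a nilpotent normal subgroup of index at most $m^{cp}$, whose class is at most Higman's bound modulo a subgroup of controlled order. The exponent $cp$ is best possible up to the value of $c$.
\end{abstract}

\maketitle

\section{Introduction}

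All graphs considered here are finite and simple, and all groups are finite unless they are free or free nilpotent. Let $\Ga$ be a graph and let $G\leq\Aut(\Ga)$. We call $\Ga$ \emph{$G$-vertex-transitive} if $G$ permutes the vertices transitively, and we write $G_v$ for the stabilizer of a vertex $v$. The graph is \emph{symmetric} if $\Aut(\Ga)$ is transitive on the ordered pairs of adjacent vertices.

A non-identity automorphism is \emph{quasi-semiregular} if it has one fixed vertex and all its other cycles are of equal length. Its powers of prime order have the same property, and for prime order the property just says that there is a unique fixed vertex. The notion is due to Kutnar, Malni\v{c}, Mart\'{i}nez and Maru\v{s}i\v{c}~\cite{KMMM}. Only three connected cubic symmetric graphs have such an automorphism~\cite{FHKKM}, and the tetravalent ones are Cayley graphs of abelian groups of odd order~\cite{FHKKM,YF}. For prime valency at least $5$, Yin, Feng, Zhou and Jia~\cite{YFZJ} showed that a connected symmetric graph with a quasi-semiregular automorphism is a Cayley graph of a $2$-group, or a nilpotent normal cover of a graph on which a simple group is arc-transitive. They posed the general question as follows.

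\vspace{0.2cm}
\noindent{\bf Problem A:} Describe the vertex-transitive graphs that have a quasi-semiregular automorphism.
\vspace{0.2cm}

Giudici, Morgan and Praeger~\cite{GMP} have since studied the primitive groups containing quasi-semiregular elements. In~\cite{YFZJ}, nilpotency comes from Thompson's theorem~\cite{Thompson}, applied to a semiregular normal subgroup. Such subgroups are supplied by the prime valency, and the theorem applies to them because only one vertex is fixed. In this paper we drop both assumptions. We show that the nilpotent structure persists, and that the loss is polynomial in the number of fixed vertices and the order of a vertex stabilizer.

For a prime $p$, let $h(p)$ be Higman's bound~\cite{Higman} for the nilpotency class in the presence of a fixed-point-free automorphism of order $p$; see Proposition~\ref{pro:higman}. We write $\gamma_i(N)$ for the terms of the lower central series of $N$. Throughout, $c$ denotes a positive absolute constant and $c(p)$ a positive number depending only on $p$, and their values may change from one occurrence to the next. Our first main theorem is the following.

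\begin{theorem}\label{th:graph}
Let $\Ga$ be a connected $G$-vertex-transitive graph of valency $d$, and let $x\in G$ have prime order $p$ and fix exactly $m\geq 1$ vertices. Put $k=m|G_v|$. Then the following hold:
\begin{enumerate}[\rm (1)]
\item $G$ has a nilpotent normal subgroup $N$ such that
\[|G:N|\leq k^{cp}\quad\text{and}\quad \log|\gamma_{h(p)+1}(N)|\leq (dk)^{c(p)};\]
\item for every $t\geq 1$, a ball of radius $t$ in $\Ga$ has at most $(t+1)^{(dk)^{c(p)}}$ vertices.
\end{enumerate}
\end{theorem}

The case $m=1$ gives a structural answer to Problem~A in every valency: a vertex-transitive group containing a quasi-semiregular element of order $p$ has a nilpotent normal subgroup with at most $|G_v|^{cp}$ orbits. Read in the other direction, Theorem~\ref{th:graph} says that automorphisms of graphs of small diameter cannot fix just a few vertices.

\begin{theorem}\label{th:fix}
For all positive integers $d$ and $s$ there is $\varepsilon>0$ with the following property. Let $\Ga$ be a connected $G$-vertex-transitive graph of order $n$, valency $d$ and diameter $D$, with $|G_v|\leq s$. Then an element of prime order of $G$ fixes either no vertex or at least
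\[\varepsilon\left(\frac{\log n}{\log (D+1)}\right)^{\varepsilon}\]
vertices. For symmetric graphs of prime valency $d$ and $G=\Aut(\Ga)$, the same holds with $\varepsilon$ depending only on $d$.
\end{theorem}

For example, expanders have $D=O(\log n)$, and then the bound is a power of $\log n$.

Both theorems come from a result on abstract groups. Let $G$ admit an automorphism of prime order $p$ with exactly $m$ fixed points. If $m=1$, then $G$ is nilpotent of class at most $h(p)$ by Thompson and Higman. For arbitrary $m$, the line of work begun by Brauer and Fowler~\cite{BF} bounds the index of the Fitting subgroup $F(G)$ by a function of $p$ and $m$; this is due to Fong~\cite{Fong}, Hartley and Meixner~\cite{HM}, and Pettet~\cite{Pettet}. Khukhro~\cite{Kh90} went on to find a subgroup of $(p,m)$-bounded index whose class is bounded in terms of $p$. See~\cite{BES} for recent related work on simple groups. A bound polynomial in $m$ for $|G:F(G)|$ was proved for $p=2$ by Guralnick and Robinson~\cite{GR}. We are not aware of an earlier polynomial bound for odd $p$, or of one that also controls the class. Our next theorem gives both.

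\begin{theorem}\label{th:group}
Let $G$ be a group admitting an automorphism of prime order $p$ with exactly $m$ fixed points. Then the following hold:
\begin{enumerate}[\rm (1)]
\item $|G:F(G)|\leq m^{cp}$;
\item if $G$ is generated by $d$ elements, then $G$ has a nilpotent characteristic subgroup $N$ such that
\[|G:N|\leq m^{cp}\quad\text{and}\quad |\gamma_{h(p)+1}(N)|\leq m^{(dm)^{c(p)}}.\]
\end{enumerate}
\end{theorem}

The last theorem shows that these results have the right form.

\begin{theorem}\label{th:examples}
Let $p$ be a prime.
\begin{enumerate}[\rm (1)]
\item There are arbitrarily large groups $G$ admitting an automorphism of order $p$ with $m$ fixed points such that $|G:F(G)|=m^p$.
\item There are infinitely many connected $G$-vertex-transitive graphs of a fixed valency, with $|G_v|=p$ and diameter at most $3\log n$, in which an element of $G$ of order $p$ fixes at least one and at most $\log n$ of the $n$ vertices.
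\item Theorem~\ref{th:fix} becomes false if the bound on $|G_v|$ is omitted, and it is false for elements of order $4$.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section~2 collects the results that we quote. Theorem~\ref{th:group}~(1) is proved in Section~3, using the classification of finite simple groups, and Theorem~\ref{th:group}~(2) in Section~4. The second proof needs a polynomial bound for the dimension of a graded Lie algebra with a small zero component, and this occupies Section~5. We return to graphs in Section~6, and Section~7 contains some remarks.

We close the introduction with some notation. Logarithms are to the base $2$. We write $\ZZ_n$ for the integers modulo $n$, $\FF_q$ for the field of order $q$, and $\A_n$ and $\Sy_n$ for the alternating and symmetric groups. The Frattini subgroup and the center of $G$ are $\Phi(G)$ and $Z(G)$, and $G^s$ is the subgroup generated by the $s$-th powers. The \emph{rank} of $G$ is the least $\rho$ such that every subgroup can be generated by $\rho$ elements.

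\section{Preliminary}\label{sec:pre}

From now on $p$ is a prime and $\langle x\rangle$ is a cyclic group of order $p$. When we say that $x$ \emph{acts} on a group or a Lie ring, we mean an action by automorphisms, which may be trivial. We write $C_G(x)$ for the set of fixed points. The first proposition is elementary; see~\cite[Chapter 2]{KhBook}.

\begin{proposition}\label{pro:fixed}
Let $x$ act on a group $G$.
\begin{enumerate}[\rm (1)]
\item In every $x$-invariant section of $G$, $x$ has at most $|C_G(x)|$ fixed points.
\item If $G$ is an elementary abelian $p$-group, then $|G|\leq |C_G(x)|^p$.
\item If $p\nmid |G|$, then $G=C_G(x)[G,x]$ and $[[G,x],x]=[G,x]$, and $C_{G/N}(x)=C_G(x)N/N$ for every $x$-invariant normal subgroup $N$.
\end{enumerate}
\end{proposition}

We use the theorems of Thompson~\cite{Thompson} and Higman~\cite{Higman} in the form below, for which we refer to~\cite[Chapters 7 and 8]{KhBook}. The least integer satisfying~(1) is our $h(p)$.

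\begin{proposition}\label{pro:higman}
There is an integer $h=h(p)$ such that the following hold:
\begin{enumerate}[\rm (1)]
\item if $x$ acts on a Lie ring $L$, then $\gamma_{h+1}(pL)$ lies in the ideal generated by $C_L(x)$;
\item if $x$ acts on a group $G$ with $C_G(x)=1$, then $G$ is nilpotent of class at most $h$.
\end{enumerate}
\end{proposition}

The next proposition consists of theorems of Gasch\"utz and of P\'alfy and Wolf; see \cite[Theorems 1.12 and 3.5]{MW}. The modules are finite and may have mixed characteristic.

\begin{proposition}\label{pro:PW}
Let $G$ be a solvable group.
\begin{enumerate}[\rm (1)]
\item $F(G)/\Phi(G)$ is a faithful completely reducible module for $G/F(G)$.
\item If $V$ is a faithful completely reducible $G$-module, then $|G|\leq |V|^{9/4}$.
\end{enumerate}
\end{proposition}

We also need a part of the Glauberman correspondence~\cite[Chapter 13]{Isaacs}.

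\begin{proposition}\label{pro:glauberman}
Let $x$ act on a $p'$-group $E$, and let $\chi$ be a character of $E\rtimes\langle x\rangle$ whose restriction to $E$ is irreducible. Then there are an irreducible constituent $\beta$ of the restriction of $\chi$ to $C_E(x)$, a sign $\epsilon=\pm1$ and a linear character $\lambda$ of $\langle x\rangle$ such that $\chi(y)=\epsilon\beta(1)\lambda(y)$ for $1\neq y\in\langle x\rangle$.
\end{proposition}

For the first part of the following proposition see~\cite[Lemma 7.44]{Robinson}. The second part combines properties of powerful groups from~\cite[Chapter 2]{DDMS} and~\cite{Shalev}; see also~\cite[Chapter 11]{KhBook}.

\begin{proposition}\label{pro:powerful}
Let $q$ be a prime.
\begin{enumerate}[\rm (1)]
\item A $q$-group of automorphisms of an abelian $q$-group of rank $a$ has rank at most $a(5a-1)/2$.
\item A $q$-group of rank at most $\rho$ has a powerful characteristic subgroup $P$ of index at most $q^{\rho(\rho+1)}$. For all powers $s,t$ of $q$ and all $i\geq 1$,
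\[|P:P^s|\leq s^\rho,\qquad \gamma_i(P^s)=\gamma_i(P)^{s^i},\qquad (\gamma_i(P)^s)^t=\gamma_i(P)^{st}.\]
\end{enumerate}
\end{proposition}

The last result is Shumyatsky's extension of Kreknin's theorem~\cite{Shumyatsky}.

\begin{proposition}\label{pro:shum}
Let $L=\bigoplus_{i\in\ZZ_p}L_i$ be a $\ZZ_p$-graded Lie ring with $[L,L_0,\ldots,L_0]=0$, where $L_0$ occurs $t$ times. Then $L$ is solvable, and its derived length is bounded in terms of $p$ and $t$.
\end{proposition}

\section{Proof of Theorem~\ref{th:group}~(1)}\label{sec:fitting}

The case $p=2$ is known, so we assume that $p$ is odd in the four lemmas of this section. Two of them deal with the quotient by the solvable radical, and two with the radical itself.

A permutation of degree $n$ with $t$ cycles of length $p$ and no other non-trivial cycle has a centralizer of order $p^t\,t!\,(n-pt)!$ in $\Sy_n$. If $n\geq 30$, then
\begin{equation}\label{eq:sym}
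p^t\,t!\,(n-pt)!\ \geq\ (n/2e)^{n/2p}\ \geq\ n^{n/4p}.
\end{equation}
Indeed, we use $p^t\,t!\geq (pt/e)^t$ if $pt\geq n/2$, and $(n-pt)!\geq((n-pt)/e)^{n-pt}$ otherwise.

\begin{lemma}\label{lm:simple}
Let $x$ act on a non-abelian simple group $T$. Then $|T|\leq |C_T(x)|^{cp}$.
\end{lemma}

\begin{proof}
Put $C=C_T(x)$. We may assume that $x$ acts non-trivially. By Proposition~\ref{pro:higman}~(2), $|C|\geq 2$. It is therefore enough to prove $|C|\geq b|T|^{a/p}$ with absolute constants $a,b>0$, and we may ignore finitely many groups $T$. The alternating groups are covered by Eq.~\eqref{eq:sym}.

Let $T$ be of Lie type in characteristic $\ell$. Let $r$ be the rank of the ambient adjoint algebraic group, and define $q$ so that a Sylow $\ell$-subgroup of $T$ has order $q^\nu$, where $\nu$ is the number of positive roots. Then $|T|\leq q^{3\nu}$ and $|T|\leq q^{4r^2}$. We use the description of automorphisms of prime order in~\cite[Sections 2.5, 4.7 and 4.9]{GLS}. If $x$ induces a field or graph-field automorphism, then $C$ contains an $\ell$-subgroup of order $q^{\nu/p}\geq |T|^{1/3p}$. If $x$ induces a graph automorphism, then $p=3$, $r=4$ and $|C|\geq q$. So we may assume that $x$ is inner-diagonal.

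If $r\leq 8$, then $x$ centralizes a maximal torus or the center of a Sylow $\ell$-subgroup. Hence $|C|\geq (q-1)/9$, which suffices. Let $r\geq 9$, so that $T$ is classical.

Assume $p=\ell$. Then $x$ is inner, and lies in the stabilizer of a totally singular subspace of maximal dimension, or of a subspace of dimension $\lfloor (r+1)/2\rfloor$ in the linear case. The center of the unipotent radical of this stabilizer is elementary abelian of order at least $q^{r^2/4}$. By Proposition~\ref{pro:fixed}~(2), $|C|\geq q^{r^2/4p}$.

Assume $p\neq\ell$ and $r\geq 2p$. Then $x$ lies in a maximal torus, and every root takes on $x$ a value whose $p$-th power is $1$. The root system contains the roots $e_i-e_j$ with $1\leq i\neq j\leq r$. The condition $(e_i-e_j)(x)=1$ divides the indices into at most $p$ classes, so at least $r(r/p-1)/2\geq r^2/4p$ positive roots are trivial on $x$. Hence $C$ contains an $\ell$-subgroup of order at least $q^{r^2/4p}$.

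Finally, assume $p\neq \ell$ and $r<2p$. By Fulman and Guralnick~\cite[Section 6]{FG}, every centralizer in the inner-diagonal group has order at least $q^r/(Ar(1+\log r))$ for an absolute constant $A$. As $T$ has index at most $r+1$ in that group, $|C|\geq bq^{r/2}\geq b|T|^{1/16p}$ for an absolute constant $b>0$.
\end{proof}

\begin{lemma}\label{lm:perm}
Let $x$ act on a permutation group $P$ of degree $k$. Then $|P|\leq 2^{16k}|C_P(x)|^{8p}$.
\end{lemma}

\begin{proof}
Call a composition factor \emph{large} if it is $\A_j$ with $j\geq 2^{16}$. Write $|P|=a(P)b(P)$, where $b(P)$ is the product of the orders of the large factors.

We claim that $a(P)\leq 2^{16(k-o)}$, where $o$ is the number of orbits of $P$. For primitive $P$ this is clear if $\A_k\leq P$, and otherwise $|P|<4^k$ by Praeger and Saxl~\cite{PS}. If $P$ is intransitive or imprimitive, we apply induction on $k$ to the action on one orbit or on a block system. The kernel acts faithfully on the remaining points in the first case, and is intransitive in the second. The claim follows because $a$ is multiplicative in extensions.

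Let $j\geq 2^{16}$. The number of solutions of $g^p=1$ in $\Sy_j$ is $1$ if $j<p$. If $j\geq p$, then $2(1+j/p)\leq 4^{j/p}\leq j^{j/8p}$, and by Eq.~\eqref{eq:sym} the number is at most
\[(1+j/p)\,j!\,j^{-j/4p}\leq |\A_j|\,j^{-j/8p}.\]
In both cases it is at most $|\A_j|^{1-1/8p}$.

Now count the elements of order $p$ in the coset $Px$ of $P\rtimes\langle x\rangle$, by descending a chief series through $P$. At a chief factor $W$, an element of order $p$ has at most $|W|$ lifts of order $p$. Suppose that $W$ is a power of a large group $\A_j$, and that $y$ is one such lift. In the equation $(wy)^p=1$ with $w\in W$, a $p$-cycle of $y$ on the direct factors contributes $|\A_j|^{p-1}$ solutions. A factor normalized by $y$ contributes at most $|\A_j|^{1-1/8p}$, since $\Aut(\A_j)=\Sy_j$. So there are at most $|W|^{1-1/8p}$ lifts. All conjugates of $x$ under $P$ are counted, and hence $|P:C_P(x)|\leq |P|\,b(P)^{-1/8p}$. Thus $b(P)\leq |C_P(x)|^{8p}$.
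\end{proof}

In the next two lemmas we work under the following hypothesis.

\vspace{0.2cm}
\noindent{\bf Hypothesis} $V$ is a finite faithful completely reducible module for a nilpotent group $H$, the element $x$ acts on $V\rtimes H$ and normalizes $V$ and $H$, and $f=\max\{|C_V(x)|,|C_H(x)|\}$.
\vspace{0.2cm}

We write $V_\ell$ for the Sylow $\ell$-subgroup of $V$, and $V'$ for the sum of the $V_\ell$ with $\ell\neq p$. The first lemma uses the method of Hall and Higman~\cite{HH} and Shult~\cite{Shult}.

\begin{lemma}\label{lm:coprime}
Under the Hypothesis, if $p\nmid |H|$ then $|H|\leq f^{cp}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:fixed}~(3) and Clifford's theorem, we may replace $H$ by $[H,x]$ and assume $H=[H,x]$. Write $V'$ as a direct sum of irreducible $H\langle x\rangle$-modules. Call a summand $W$ \emph{good} if $|W|\leq |C_W(x)|^{2p}$, and \emph{bad} otherwise. The sum of $V_p$ and the good summands has order at most $f^{2p}$. By Proposition~\ref{pro:PW}~(2), $H$ induces on it a group of order at most $f^{9p/2}$.

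Let $W$ be bad, and let $E$ be the group induced on it by $H$. We claim that
\begin{equation}\label{eq:bad}
C_E(x)=Z(E)\quad\text{and}\quad |E:Z(E)|<p^2.
\end{equation}
Since $E$ is nilpotent and completely reducible, the characteristic of $W$ does not divide $|E\rtimes\langle x\rangle|$. Let $\chi$ be the character of an absolutely irreducible constituent $\overline W$ of $W$. The constituents are Galois conjugate, so $E$ is faithful on $\overline W$, and the eigenvalue $1$ of $x$ has multiplicity less than $\chi(1)/2p$. In particular $\overline W$ is not induced from $E$, and so $\chi$ is irreducible on $E$.

Take $\beta$ and $\epsilon$ as in Proposition~\ref{pro:glauberman}, and put $t=\chi(1)/\beta(1)$. This is an integer, as one sees by writing $E$ as the product of its Sylow subgroups. On $\overline W$, one of the $p$-th roots of unity is an eigenvalue of $x$ with multiplicity $\beta(1)((t-\epsilon)/p+\epsilon)$, and each of the others with multiplicity $\beta(1)(t-\epsilon)/p$. Hence $t\equiv\epsilon\pmod p$. If $\epsilon=1$ and $t\geq p+1$, or if $\epsilon=-1$ and $t\geq 2p-1$, then all multiplicities are at least $\chi(1)/2p$. Thus $t=1$ or $t=p-1$, and some $p$-th root of unity is not an eigenvalue.

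It follows that $x$ fixes every weight on $\overline W$ of every abelian characteristic subgroup of $E$. So $x$ centralizes each such subgroup, and so does $E=[E,x]$. Hence $E$ has class at most $2$, and $|E:Z(E)|=\chi(1)^2$. As $E/Z(E)$ is abelian and equal to its commutator with $x$, we have $C_E(x)=Z(E)$. Then $\beta(1)=1$ and $\chi(1)=t<p$, which proves Eq.~\eqref{eq:bad}.

Let $K$ be the group induced by $H$ on the sum of the bad summands. By Eq.~\eqref{eq:bad}, $x$ centralizes $Z(K)$, so $|Z(K)|\leq f$. Choose at most $\log f$ bad summands on whose sum $Z(K)$ is faithful. Since $K$ is nilpotent, it is faithful there too. Hence $|K|\leq f\cdot p^{2\log f}=f^{1+2\log p}$, and the lemma follows.
\end{proof}

When $H$ is a $p$-group, fixed points in different sections need not combine to give fixed points in $H$. We count the conjugates of $x$ instead.

\begin{lemma}\label{lm:pgroup}
Under the Hypothesis, if $H$ is a $p$-group then $|H|\leq f^{cp}$.
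\end{lemma}

\begin{proof}
The group $H$ is trivial on $V_p$ and faithful on $V'$. Put $S=H\rtimes\langle x\rangle$. For each $\ell\neq p$, the extension of $V_\ell$ to the algebraic closure is a direct sum of lines permuted by the $p$-group $S$. Let $\Omega$ be the set of all these lines. Let $x$ move $s_\ell$ lines in characteristic $\ell$, and put $s=\sum s_\ell$. Each $p$-cycle of lines carries a fixed vector, so
\[\prod_\ell \ell^{s_\ell}\leq f^p\quad\text{and}\quad s\leq p\log f.\]

Let $B$ be the kernel of $H$ on $\Omega$. It is abelian, and $[B,x]$ acts trivially on every line fixed by $x$. So $[B,x]$ acts faithfully and coprimely on $[V',[B,x]]$, which has order at most $f^p$. By Proposition~\ref{pro:PW}~(2), $|B|=|C_B(x)||[B,x]|\leq f^{1+9p/4}$.

Choose a maximal chain of block systems in each orbit of $S$ on $\Omega$, and let $\Omega_i$ be the set of blocks of size $p^i$ in these chains. Thus $\Omega_0=\Omega$. For $i\geq 1$, each $u\in\Omega_i$ is the union of $p$ members of $\Omega_{i-1}$, on which its stabilizer induces a group of order $p$. We identify this group with $\FF_p$, and write $z(u)\in\FF_p$ for the image of an element $z$ fixing $u$. Let $H_i$ be the kernel of $H$ on $\Omega_i$. Then $K_i=H_i/H_{i-1}$ is a subspace of $\FF_p^{\Omega_i}$, and by Proposition~\ref{pro:fixed} its dimension is at most $p\log f$.

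Let $X_i$ be the set of permutations of $\Omega_i$ induced by the conjugates of $x$ under $H$. Then $|X_i|=1$ for large $i$, and $|H:B|=|C_{H/B}(x)||X_0|\leq f|X_0|$. We bound the fibres of the map $X_{i-1}\to X_i$. Put $t=s/p^i$. Fix a conjugate $z_0$ of $x$, and let $z$ be a conjugate that agrees with $z_0$ on $\Omega_i$. Then $z=gz_0$ with $g\in H_i$, and the action of $z$ on $\Omega_{i-1}$ is determined by the image of $g$ in $K_i$.

At most $t$ members of $\Omega_i$ are moved by $z_0$, and there are at most $p^t$ choices for the values of $g$ on them. Let $\Delta$ be the set of the remaining members. Choose $J\subseteq\Delta$ with $|J|\leq\dim K_i$ such that the values on $J$ of an element of $K_i$ determine its values on $\Delta$. Since $z$ moves only $s$ lines, $z(u)=g(u)+z_0(u)$ is non-zero for at most $t$ members $u$ of $\Delta$. Hence, for $0<\theta\leq 1$, the fibre has size at most
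\[p^t\sum_{j\leq t}\binom{|J|}{j}p^j\ \leq\ p^t\theta^{-t}(1+\theta p)^{|J|}.\]
Taking $\theta=p^{-i-1}$ and multiplying over $i$, we obtain
\[\log|X_0|\ \leq\ \sum_{i\geq 1}\frac{(i+2)s\log p+2p\log f}{p^i}\ \leq\ c\log p\log f.\]
Together with the bound for $|B|$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}~{\rm (1)}]
Let $x$ act on $G$ with $|C_G(x)|=m$. We use Proposition~\ref{pro:fixed}~(1) without further mention. If $m=1$ then $G$ is nilpotent, so let $m\geq 2$. Guralnick and Robinson~\cite{GR} proved that $|X:F(X)|<|C_X(t)|^4$ for every involution $t$ of a group $X$. For $p=2$, taking $X=G\rtimes\langle x\rangle$ gives $|G:F(G)|<(2m)^4\leq m^8$.

Let $p$ be odd, and let $R$ be the solvable radical of $G$. The socle of $G/R$ is a product $S=T_1\times\cdots\times T_k$ of non-abelian simple groups. A $p$-cycle of $x$ on these factors has a diagonal subgroup as its group of fixed points. With Lemma~\ref{lm:simple}, this gives $|S|\leq |C_S(x)|^{cp}\leq m^{cp}$, and so $k\leq cp\log m$. The kernel of the action of $G/R$ on the set of factors has order at most $\prod|\Aut(T_i)|\leq |S|^2$, as each $T_i$ is $2$-generated. By Lemma~\ref{lm:perm}, the image has order at most $2^{16k}m^{8p}$. Hence $|G:R|\leq m^{cp}$.

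We have $F(G)=F(R)$. Put $\overline R=R/F(R)$. By Proposition~\ref{pro:PW}~(1) and Clifford's theorem, the Hypothesis holds with $V=F(R)/\Phi(R)$ and $f\leq m$, when $H$ is the Sylow $p$-subgroup or the Hall $p'$-subgroup of $F(\overline R)$. So $|F(\overline R)|\leq m^{cp}$ by Lemmas~\ref{lm:coprime} and~\ref{lm:pgroup}. Finally, Proposition~\ref{pro:PW} gives $|\overline R|\leq |F(\overline R)|^{13/4}$.
\end{proof}

\section{Proof of Theorem~\ref{th:group}~(2)}\label{sec:class}

In view of Section~\ref{sec:fitting}, it remains to study groups of prime power order. We first bound the rank, by means of the following lemma. Its proof is independent of the rest of the paper and is postponed to Section~\ref{sec:lie}.

\begin{lemma}\label{lm:lie}
Let $L=\bigoplus_{i\in\ZZ_p}L_i$ be a finite-dimensional $\ZZ_p$-graded Lie algebra over a field, generated by $r$ homogeneous elements. Let $m\geq 2$. Suppose that $\dim L_0\leq\log m$, and that the associative algebra generated by $1$ and $\ad\, L_0$ has dimension at most $m$. Then $\dim L\leq (rm)^{c(p)}$.
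\end{lemma}

\begin{lemma}\label{lm:rank}
Let $q$ be a prime, and let $x$ act on a $q$-group $Q$ generated by $r$ elements. If $m=|C_Q(x)|>1$, then $Q$ has rank at most $(rm)^{c(p)}$.
\end{lemma}

\begin{proof}
Assume $q=p$. Let $A$ be a maximal abelian normal subgroup of $Q\rtimes\langle x\rangle$. By Proposition~\ref{pro:fixed}~(2), its rank $a$ is at most $1+p\log m$. Since $A$ is self-centralizing, $Q$ has rank at most $3a^2$ by Proposition~\ref{pro:powerful}~(1).

Assume $q\neq p$. Let $D_1\geq D_2\geq\cdots$ be the Zassenhaus series of $Q$, and let $\cL=\bigoplus D_i/D_{i+1}$ be the associated restricted Lie algebra over $\FF_q$; see~\cite[Chapter 12]{DDMS}. We say that $D_i/D_{i+1}$ has \emph{weight} $i$. Let $L$ be the Lie subalgebra generated by the elements of weight $1$. Then $\cL$ is spanned by the iterated $q$-th powers of a homogeneous basis of $L$, and $[\cL,\cL]\subseteq L$.

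By Proposition~\ref{pro:fixed}~(3), $C_{\cL}(x)$ is a restricted subalgebra of order $m$. Its restricted enveloping algebra therefore has dimension $m$. After adjoining a primitive $p$-th root of unity to the field, the eigenspaces of $x$ grade $L$ by $\ZZ_p$, and Lemma~\ref{lm:lie} applies. Hence $\delta=\dim L\leq (rm)^{c(p)}$.

All weights in $L$ are at most $\delta$. The part of $\cL$ of weight at most $\delta$ has dimension at most $\delta^2$. The part $M$ of weight greater than $\delta$ is central, so the $q$-th power map is a nilpotent linear map $\pi$ on $M$. As an $\FF_q[\pi]$-module, $M$ is generated by $\delta$ elements. For any submodule $M'$ we then have
\[\dim M'/\pi M'=\dim (M'\cap\ker\pi)\leq\dim M/\pi M\leq\delta.\]
So every homogeneous restricted subalgebra of $\cL$ is generated by $\delta^2+\delta$ homogeneous elements. For $H\leq Q$, apply this to $\bigoplus (H\cap D_i)D_{i+1}/D_{i+1}$. Lifts of the generators to $H$ generate a subgroup of order $|H|$, and so $Q$ has rank at most $\delta^2+\delta$.
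\end{proof}

The rank bound yields a subgroup of class at most $h(p)$, but the index of this subgroup is too large. The next lemma enlarges it by a second application of Theorem~\ref{th:group}~(1).

\begin{lemma}\label{lm:structure}
Let $x$ act on a $q$-group $Q$ of rank at most $\rho$, with $m=|C_Q(x)|>1$, and put $h=h(p)$. Then $Q$ has a characteristic subgroup $Q_1$ such that
\[|Q:Q_1|\leq m^{cp}\quad\text{and}\quad \log|\gamma_{h+1}(Q_1)|\leq c(p)\rho^{h+3}\log m.\]
\end{lemma}

\begin{proof}
Note that $m$ is a power of $q$, and that it is divisible by the number of fixed points of $x$ in every $x$-invariant section of $Q$.

\vskip 0.2cm
\noindent{\bf Claim 1.} $Q$ has a characteristic subgroup $N$ of class at most $h$ whose index $I$ satisfies $\log I\leq c(p)\rho^2\log m$.

This is an argument of Khukhro and Shalev~\cite{KhBook,Shalev}, with the bounds recorded. Let $P$ be as in Proposition~\ref{pro:powerful}~(2). Let $t$ be the largest power of $q$ dividing $p^{h+1}m$, and put $s=qt$. In the Lie ring of the lower central series of $P^s$, the fixed points of $x$ are annihilated by $m$. By Proposition~\ref{pro:higman}~(1), $\gamma_{h+1}(P^s)^t\leq\gamma_{h+2}(P^s)$. So $X=\gamma_{h+1}(P)^{s^{h+1}t}$ satisfies
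\[X\leq \gamma_{h+2}(P)^{s^{h+2}}\leq \gamma_{h+1}(P)^{s^{h+2}}=X^q,\]
and therefore $X=1$. Then $N=P^{st}$ has class at most $h$, and its index is at most $q^{\rho(\rho+1)}(st)^\rho$. This proves Claim~1.

\vskip 0.2cm
We write $A=N/\gamma_2(N)$ additively, as a right module for $G_0=(Q/N)\rtimes\langle x\rangle$. Put $g=|G_0|=pI$, and let $e$ be the largest power of $q$ not exceeding $mpg^2$. Let $Q_1=C_Q(eA)$. This is a characteristic subgroup of $Q$ containing $N$.

\vskip 0.2cm
\noindent{\bf Claim 2.} $|Q:Q_1|\leq m^{cp}$.

Put $\sigma=1+x+\cdots+x^{p-1}$ and $\tau=\sum_{y\in G_0}y^{-1}\sigma y$. Since $A\sigma\subseteq C_A(x)$, the element $m\tau$ annihilates $A$. On an irreducible complex $G_0$-module $W$, the central element $\tau$ of $\ZZ G_0$ acts as the scalar $gp\dim C_W(x)/\dim W$. This scalar is a rational algebraic integer, so it is an integer between $0$ and $gp$. Let $e_a$ be the sum of the primitive central idempotents on which $\tau$ acts as $a$. The sum is Galois invariant, and hence $ge_a\in\ZZ G_0$.

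Let $K$ consist of the elements of $Q/N$ that are trivial on every irreducible $W$ with $C_W(x)=0$. For $z\in K$ we have $e_0(z-1)=0$, and so
\[e(z-1)=m\tau\cdot\sum_{a\neq 0}\frac{e}{mga}\,(ge_a)(z-1).\]
Each fraction $e/(mga)$ has denominator prime to $q$ in lowest terms. Thus $e(z-1)$ annihilates $A$, and $K\leq Q_1/N$.

Let $\ell$ be a prime not dividing $qg$. Realize the irreducible modules $W$ with $C_W(x)=0$ over a finite splitting field of characteristic $\ell$, and let $V$ be their direct sum. Then $\overline Q=(Q/N)/K$ is faithful on $V$, so $F(V\rtimes\overline Q)=V$. Also, $x$ has at most $m$ fixed points in $V\rtimes \overline Q$. By Theorem~\ref{th:group}~(1), $|\overline Q|\leq m^{cp}$, which proves Claim~2.

\vskip 0.2cm
\noindent{\bf Claim 3.} Let $H$ be a $q$-group generated by $\rho$ elements, and let $M\unlhd H$. Then $|[M,H]|\leq |M:M\cap Z(H)|^{\rho}$.

Take a series $M=M_0>\cdots>M_j=M\cap Z(H)$ of normal subgroups of $H$ with factors of order $q$, and let $a\in M_i\setminus M_{i+1}$. Modulo $[M_{i+1},H]$, the map $y\mapsto[a,y]$ is a homomorphism from $H$ onto $[M_i,H]$, and its image is central of exponent dividing $q$. So $|[M_i,H]:[M_{i+1},H]|\leq q^\rho$, and Claim~3 follows.

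\vskip 0.2cm
The group $A_i=\gamma_i(N)/\gamma_{i+1}(N)$ is an image of the $i$-th tensor power of $A$. Since $[A,Q_1]$ is annihilated by $e$, so is $[A_i,Q_1]$. Thus $eA_i$ is central in $H_i=Q_1/\gamma_{i+1}(N)$, while $|A_i:eA_i|\leq e^\rho$. Put $b_i=|\gamma_{i+1}(H_i)|$, so that $b_0\leq I$ and $b_h=|\gamma_{h+1}(Q_1)|$. Claim~3, with $H=H_i$ and $M=\gamma_i(H_i)$, gives $b_i\leq (b_{i-1}e^\rho)^\rho$. As $\log e\leq c(p)\rho^2\log m$, we conclude that $\log b_h\leq c(p)\rho^{h+3}\log m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}~{\rm (2)}]
For $m=1$ we take $N=G$, so let $m\geq 2$. By part~(1), $F(G)$ has index at most $m^{cp}$, and so it is generated by at most $dm^{cp}$ elements. For each prime $q$, let $Q(q)$ be the Sylow $q$-subgroup of $F(G)$ and let $m_q=|C_{Q(q)}(x)|$. Then $\prod m_q\leq m$.

If $m_q=1$, then $Q(q)$ has class at most $h(p)$, and we put $Q_1(q)=Q(q)$. If $m_q>1$, then $Q(q)$ has rank at most $(dm)^{c(p)}$ by Lemma~\ref{lm:rank}, and we take $Q_1(q)$ from Lemma~\ref{lm:structure}. In both cases $Q_1(q)$ has index at most $m_q^{cp}$ in $Q(q)$, and $|\gamma_{h(p)+1}(Q_1(q))|\leq m_q^{(dm)^{c(p)}}$. The product $N$ of the $Q_1(q)$ is as required.
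\end{proof}

\section{Proof of Lemma~\ref{lm:lie}}\label{sec:lie}

We shall find an ideal of polynomial codimension to which Proposition~\ref{pro:shum} applies. The underlying idea is that of Khukhro's graded centralizers~\cite{Kh90}: an element of $L_0$ is rewritten in terms of elements that commute with others chosen earlier. Here we need it only for bilinear forms, which we sort by their ranks.

Put $\mu=\lfloor\log m\rfloor$, and let $\mathcal A$ be the associative algebra in the statement. We regard $L$ and $L^*$ as right $L$-modules, by $ua=[u,a]$ and $(\lambda a)(u)=\lambda([a,u])$. The component of degree $0$ in $L^*$ is $L_0^*$. Two simple facts are used repeatedly.

\vspace{0.2cm}
\noindent{\bf Observation}
\begin{enumerate}[\rm (1)]
\item Permuting the factors in a product of homogeneous elements of $L$, acting on a module, changes it by a sum of shorter products of the same degree.
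\item Given $p$ non-zero residues modulo $p$, every residue is the sum of a non-empty subfamily of them.
\end{enumerate}
For (2), the Cauchy--Davenport theorem shows that the subfamilies of the last $p-1$ residues give all sums, and we add the first residue to each of them.

\vskip 0.2cm
\noindent{\bf Claim 1.} If $N$ is a graded ideal of codimension $k$ in $L$, then
\[\dim N/[N,N]\leq (r+k^2+\mu)(k+1)^{p-1}m.\]

Let $e_1,\ldots,e_k$ be a homogeneous basis of a complement of $N$. Expressing the generators of $L$ and the elements $[e_i,e_j]$ in terms of this basis modulo $N$, we obtain at most $r+k^2$ homogeneous elements of $N$. The ideal that they generate has codimension at most $k$, so it is $N$. Let $Y$ consist of their images in the $L/N$-module $M=N/[N,N]$, together with a basis of $M_0$. Then $|Y|\leq r+k^2+\mu$.

Let $M'$ be the sum of the spaces $ya_1\cdots a_t\mathcal A$, where $y\in Y$, $t<p$, and the $a_i$ are basis elements of non-zero degree. We show by induction on $s$ that $ye_{i_1}\cdots e_{i_s}\in M'$ for all $y\in Y$. By Observation~(1) we may permute the factors. If fewer than $p$ of them have non-zero degree, we put these first, and the product is in $M'$. Otherwise, by Observation~(2), we may arrange that a non-empty initial segment maps $y$ into $M_0$. As $M_0$ is spanned by elements of $Y$, the product is then a combination of shorter ones. Hence $M=M'$, and Claim~1 follows.

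\vskip 0.2cm
For $\xi\in L_0^*$ and subspaces $X\subseteq L_j$ and $X'\subseteq L_{-j}$, the \emph{rank of $\xi$ on $X\times X'$} means the rank of the bilinear form $\xi([a,b])$. Put $K=2^{p+1}$.

\vskip 0.2cm
\noindent{\bf Claim 2.} There are subspaces $V_j\subseteq L_j$ for $j\neq 0$, whose codimensions have sum $\rho\leq m^{c(p)}$, with the following property. If $\xi\in L_0^*$ does not vanish on $Z_j=[V_j,V_{-j}]$, then its rank on $V_j\times V_{-j}$ exceeds $K(\rho+\mu)$.

Start with $V_j=L_j$. If the property fails for some $\xi$ and $j$, replace $V_j$ by the left kernel of the form. This decreases $\dim Z_j$, and multiplies $\rho+\mu$ by at most $K+1$. The process stops after at most $p\mu$ steps, and then $\rho\leq\mu(K+1)^{p\mu}\leq m^{c(p)}$. This proves Claim~2.

\vskip 0.2cm
We record two consequences, for $\xi\in L_0^*$ and $j\neq 0$.
\begin{enumerate}[\rm (a)]
\item If $\xi$ vanishes on $Z_j$, then its rank on $L_j\times L_{-j}$ is at most $2\rho$. If this rank is at most $K(\rho+\mu)$, then $\xi$ vanishes on $Z_j$.
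\item If $X\subseteq V_j$ and $X'\subseteq V_{-j}$ have codimension at most $p\mu$ in $V_j$ and $V_{-j}$, then $[X,X']=Z_j$.
\end{enumerate}
Here (b) holds because passing to $X\times X'$ lowers a rank by at most $2p\mu\leq K\mu$. Let $Z=\sum_{j\neq 0}Z_j$.

\vskip 0.2cm
\noindent{\bf Claim 3.} Each $Z_j$ is an ideal of $L_0$, and $L$ has a graded ideal $N$ of codimension at most $m^{c(p)}$ with $N_0=Z$.

If $\xi$ vanishes on $Z_j$ and $z\in L_0$, then by the Jacobi identity $\xi z$ has rank at most $4\rho$ on $L_j\times L_{-j}$. By (a), $\xi z$ vanishes on $Z_j$. Hence $[L_0,Z_j]\subseteq Z_j$.

Let $\Xi\subseteq L_0^*$ be the annihilator of $Z$, and let $W$ be the submodule of $L^*$ generated by $\Xi$. We show that $W_0=\Xi$. Let $\xi\in\Xi$, and let $u=a_1\cdots a_t$ be a product of homogeneous elements with total degree $0$. Assume first that $t\leq p$. By the Leibniz rule, the form of $\xi u$ on $L_j\times L_{-j}$ is a sum of $2^t$ forms, each obtained by composing the form of $\xi$ on some $L_i\times L_{-i}$ with linear maps. Each of them has rank at most $2\rho$ if $i\neq 0$, and at most $\mu$ if $i=0$. So the sum has rank at most $K(\rho+\mu)$, and $\xi u\in\Xi$ by (a). If $t>p$, then some non-empty set of at most $p$ factors has total degree $0$. We move these factors to the front and use induction on $t$. Thus $W_0=\Xi$.

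For $j\neq 0$, the subspace $H_j=\{a\in L_j\mid \Xi a=0\}$ has codimension at most $2\rho\mu$ in $L_j$, by (a). Choose a homogeneous basis of $L$ consisting of bases of $L_0$ and the $H_j$, and a set $E$ of at most $2p\rho\mu$ further elements. Consider $\xi a_1\cdots a_t$ with $\xi\in\Xi$ and all $a_i$ in this basis. If some factor is not in $E$, we move it to the front. If all factors are in $E$ and $t\geq p$, we move to the front a non-empty set of factors of total degree $0$. In both cases the factors that were moved take $\xi$ into $\Xi$, and we are left with shorter products. It follows that
\[\dim W\leq\mu(1+2p\rho\mu)^{p-1}\leq m^{c(p)}.\]
The annihilator $N$ of $W$ in $L$ is a graded ideal of this codimension, and $N_0=Z$ because $W_0=\Xi$. This proves Claim~3.

\vskip 0.2cm
\noindent{\bf Claim 4.} $LZ^{5p^3}=0$.

Fix $j\neq 0$. Let $1\leq k\leq p-1$ and $w\in L_{-kj}$. We first prove the following statement:
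\begin{equation}\label{eq:walk}
\text{if $k=1$, or if $wZ_j^sL_j=0$ for all $s\geq 0$, then } wZ_j^{p-k}=0.
\end{equation}
We show by induction on $s\leq p-k$ that $wZ_j^s$ is spanned by elements
\[w_s=w[a_1,b_1]\cdots[a_s,b_s]=\pm\, wb_1\cdots b_s\,a_1\cdots a_s\qquad (a_i\in V_j,\ b_i\in V_{-j}),\]
where in addition $wb_1\cdots b_s=0$ if $s=p-k$. Let such an element $w_s$ be given, with $s<p-k$. Impose on $a\in V_j$ and $b\in V_{-j}$ the conditions
\[w_sa=0,\qquad [a_i,b]=0\ \ (1\leq i\leq s),\qquad wb_1\cdots b_sb=0\ \text{ if } s=p-k-1.\]
The first condition is automatic if $k>1$. Every other condition, and the first one when $k=1$, asks for the vanishing of a linear map into $L_0$. So by (b), the commutators $[a,b]$ of the pairs satisfying them span $Z_j$. For such a pair,
\[w_s[a,b]=-w_sba=\mp\, wb_1\cdots b_sb\,a_1\cdots a_sa.\]
This completes the induction, and proves Eq.~\eqref{eq:walk}.

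Now put $t_k=(2k-1)p$. We show that $L_{-kj}Z_j^{t_k}=0$. For $k=1$ this follows from Eq.~\eqref{eq:walk}. Since $Z_j=Z_{-j}$, we also have $L_jZ_j^{t_1}=0$. Let $k\geq 2$, $u\in L_{-kj}$ and $a\in L_j$, and let $z_1,\ldots,z_s\in Z_j$ with $s\geq t_1+t_{k-1}$. Moving $a$ to the left, we write $uz_1\cdots z_sa$ as a sum of elements of the spaces
\[[u,L_jZ_j^{i}]\,Z_j^{s-i}\qquad(0\leq i\leq s).\]
If $i\geq t_1$, then $L_jZ_j^i=0$. If $i<t_1$, then the space lies in $L_{-(k-1)j}Z_j^{t_{k-1}}$, which is zero by induction. So Eq.~\eqref{eq:walk} applies to every $w\in L_{-kj}Z_j^{t_1+t_{k-1}}$, and $L_{-kj}Z_j^{t_k}=0$.

Thus $Z_j^{2p^2}$ annihilates $L_i$ for all $i\neq 0$. Moreover $L_0Z_j\subseteq[L_j,L_{-j}]$, and the latter space is annihilated by $Z_j^{4p^2}$ by the Leibniz rule. Hence $LZ_j^{4p^2+1}=0$. By Claim~3, $(\ad\,Z_j)\mathcal A=\mathcal A(\ad\,Z_j)$, so this is a nilpotent ideal of $\mathcal A$ of index at most $4p^2+1$. The sum of fewer than $p$ such ideals has index at most $5p^3$, and Claim~4 follows.

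\vskip 0.2cm
By Claim~4 and Proposition~\ref{pro:shum}, the ideal $N$ of Claim~3 has derived length bounded in terms of $p$. Its codimension is at most $m^{c(p)}$. Applying Claim~1 to the terms of the derived series of $N$ in turn, we obtain $\dim L\leq (rm)^{c(p)}$. \qed

\section{Proof of Theorems~\ref{th:graph}, \ref{th:fix} and \ref{th:examples}}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
The group $C_G(x)$ permutes the $m$ vertices fixed by $x$, so $|C_G(x)|\leq m|G_v|=k$. Note that $k\geq 2$. Since $\Ga$ is connected, $G$ is generated by $G_v$ together with $d$ elements taking $v$ to its neighbours, and hence by at most $2dk$ elements. Part~(1) now follows from Theorem~\ref{th:group}~(2), with $x$ acting by conjugation.

To prove (2), let $S$ be the set of elements of $G$ that take $v$ to itself or to a neighbour. Then $|S|\leq (d+1)k$, and every vertex within distance $t$ of $v$ is the image of $v$ under a product of $t$ elements of $S$. Let $T$ be a transversal for $N$ in $G$ with $1\in T$, and put $Y=N\cap TST^{-1}$. Then $y=|Y|\leq |S||T|\leq (dk)^{cp}$. A product of $t$ elements of $S$ can be rewritten as a product of $t$ elements of $Y$ followed by an element of $T$.

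Put $h=h(p)$. By Magnus's theorem, the free nilpotent group of class $h$ on $y$ generators embeds in the ring of non-commutative integer polynomials in $X_1,\ldots,X_y$, truncated above degree $h$, with the generators mapped to the $1+X_i$. A product of $t$ generators has at most $hy^h$ non-constant coefficients, all between $0$ and $t^h$. So the products of $t$ elements of $Y$ lie in at most $(t+1)^{h^2y^h}$ cosets of $\gamma_{h+1}(N)$. Therefore the ball has at most
\[|G:N|\,|\gamma_{h+1}(N)|\,(t+1)^{h^2y^h}\leq (t+1)^{(dk)^{c(p)}}\]
vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fix}]
Let an element of prime order $p$ fix exactly $m\geq 1$ vertices. Then $p\leq s$. By Theorem~\ref{th:graph}~(2) with $t=D$, we have $\log n\leq (dms)^{C}\log(D+1)$, where $C$ depends only on $s$. Since $n\geq D+1$, the first assertion holds with $\varepsilon=\min\{1/C,1/(ds)\}$.

In a symmetric graph of prime valency, the group induced by $G_v$ on the neighbours of $v$ is solvable or $2$-transitive. In both cases $|G_v|$ is bounded in terms of the valency, by the theorems of Weiss and Trofimov~\cite{Weiss74,Weiss81,Trofimov}. This gives the second assertion.
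\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
(1) Let $T$ be a non-abelian simple group, and let $x$ permute the factors of $G=T\times\cdots\times T$ ($p$ factors) cyclically. Then $m=|T|$ and $F(G)=1$.

(2) Fix a prime $\ell\equiv 1\pmod{4p}$, and let $j\geq 3$ be odd. We use the lamplighter graph $\Lambda_j$. Its vertices are the pairs $(f,i)$ with $f\colon\ZZ_j\to\FF_\ell$ and $i\in\ZZ_j$. The vertex $(f,i)$ is adjacent to $(f,i\pm1)$, and to $(f',i)$ whenever $f'$ differs from $f$ exactly at $i$. This graph is connected of valency $\ell+1$. It has $n=j\ell^j$ vertices and diameter at most $3j\leq 3\log n$.

The translations of $f$ and the simultaneous rotations of $f$ and $i$ generate a regular group $R$ of automorphisms. Let $\omega\in\FF_\ell^*$ have order $p$, and define $x$ by $(f,i)\mapsto(\omega f,i)$. Then $x$ normalizes $R$, and $G=R\langle x\rangle$ has vertex stabilizers of order $p$. The fixed vertices of $x$ are the $j$ vertices $(0,i)$.

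(3) For the graphs $\Lambda_j$, the ratio $\log n/\log(D+1)$ tends to infinity with $j$. Replace each vertex of $\Lambda_j$ by $p$ independent vertices, and each edge by a complete bipartite graph. The new graph is vertex-transitive of valency $p(\ell+1)$, and has the same diameter. Rotating every class of $p$ vertices except one gives an automorphism of order $p$ with exactly $p$ fixed vertices. So the bound on $|G_v|$ is needed.

Finally, let $\iota\in\FF_\ell^*$ have order $4$. Define an automorphism $y$ of $\Lambda_j$ by $(f,i)\mapsto (f',-i)$, where $f'(a)=\iota f(-a)$. Then $y$ has order $4$, it normalizes $R$, and $R\langle y\rangle$ has vertex stabilizers of order $4$. Since $y^2$ negates $f$ and $j$ is odd, $y$ fixes only the vertex $(0,0)$.
\end{proof}

\section{Final remark}

Theorem~\ref{th:graph} describes the graphs of Problem~A up to a normal quotient of polynomially bounded order. It does not list them, as~\cite{FHKKM,YF} do for symmetric graphs of valency $3$ and $4$. The index bound $m^{cp}$ is sharp apart from the constant $c$, but we have not tried to find the least value of $c(p)$. The value that comes from our proof is very large.

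There is one respect in which Theorem~\ref{th:group} falls short of a full polynomial version of Khukhro's theorem~\cite{Kh90}. The subgroup $N$ has class at most $h(p)$ only modulo $\gamma_{h(p)+1}(N)$. The centralizer of $\gamma_{h(p)+1}(N)$ in $N$ has class at most $h(p)+1$, but our bound for its index is exponential in a power of $dm$. We end with the following question.

\medskip
\noindent{\bf Problem B} Let $G$ admit an automorphism of prime order $p$ with $m$ fixed points. Does $G$ have a nilpotent normal subgroup of index at most $m^{c(p)}$ whose class is bounded in terms of $p$ alone?

\end{document}
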